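\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\begin{document}

\title{Optimal heralded generation of micro-macro entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the macroscopic components of a heralded, maximally entangled micro-macro state can be told apart by a dichotomic homodyne detector. The optimization runs over all setups that use Gaussian optics and detect at most $n$ photons. The smallest error is found exactly for every $n$, and it is of order $\sqrt n\,(2+\sqrt3)^{-2n}$. By contrast, the error of the established photon-subtraction scheme decreases at best polynomially at fixed squeezing. We give an explicit circuit that attains the optimum with $n$ single-photon detections, for any separation of the components in phase space. The circuit can also be operated across a lossy channel.
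\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger's cat is entangled with an atom, and yet a crude observation reveals whether it is alive~\cite{sch}. An optical version should share both properties: a qubit should be maximally entangled with a light field, and a coarse measurement of the field should identify its two components without error.

Andersen and Neergaard-Nielsen~\cite{AN} proposed to herald such states by photon subtraction from squeezed light. They judged the result by the phase-space distance $D$ between the components and by the success rate $P$ of a dichotomic homodyne detector. They found $P\approx90\%$ for their basic scheme and about $98\%$ with one additional subtraction. Related states have been proposed or produced by squeezing or displacing a delocalized photon~\cite{ghobadi,lvovsky,bruno}, by nonlocal photon subtraction or addition~\cite{morin,jeong}, by adding a local subtraction~\cite{huang}, and by mixing a delocalized photon with a state of definite parity before a photon counter~\cite{pod}. Other experiments use atomic nonlinearities~\cite{hegels}, which we do not consider.

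The non-Gaussian resource of the all-optical schemes is the number $n$ of detected photons, which bounds the stellar rank of the output~\cite{su,chabaud}. Recent work has optimized the fidelity with single-mode cat states at a given rank~\cite{nauth} and the heralding probability of a given target~\cite{hanamura,fiurasek}. To our knowledge, neither the best micro-macro state for a given $n$ nor a circuit that produces it has been found.

In this paper we find both. Among all maximally entangled micro-macro states heralded by at most $n\ge1$ photons, the largest success rate is
\begin{equation}
P_{\max}=1-\varepsilon_n,\qquad
\varepsilon_n=\Theta\!\left(\sqrt n\,(2+\sqrt3)^{-2n}\right),
\label{main}
\end{equation}
where $\varepsilon_n$ is the smallest eigenvalue of an explicit matrix. Asymptotically, each additional photon divides the error by about $14$. The known schemes turn out to be optimal for $n=1$ and $n=2$. For $n=3$ the error drops from more than $1.7\%$ in the scheme of Ref.~\cite{AN} to $0.10\%$, and for large $n$ the gain is exponential.

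\section{Micro-macro states from $n$ detected photons}

Alice holds a mode restricted to the span of $\ket0$ and $\ket1$, and Bob holds an arbitrary mode. A maximally entangled state reads
\begin{equation}
\ket\Phi=\tfrac1{\sqrt2}\big(\ket{m_+}\ket{\Psi_+}+\ket{m_-}\ket{\Psi_-}\big),
\label{state}
\end{equation}
with orthonormal pairs $\ket{m_\pm}$ and $\ket{\Psi_\pm}$. Bob measures $x=(a+a^\dagger)/\sqrt2$ and reports $+$ if the result exceeds a threshold. Let $E$ be the probability that his report differs from Alice's outcome in the basis $\ket{m_\pm}$. The measures of Ref.~\cite{AN} are $P=1-E$ and $D=|\langle x\rangle_+-\langle x\rangle_-|/\sqrt2$.

An \emph{$n$-photon scheme} starts from vacuum in any number of modes. It may use Gaussian unitaries, Gaussian measurements, number-resolving detectors, feed-forward and postselection, and it detects at most $n$ photons in each accepted run. An input Fock state $\ket k$ is counted as the $k$ detections that would herald it. Lost or discarded modes are treated as heterodyne measurements whose results are ignored.

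We use the Bargmann representation, in which $\ket k$ becomes $z^k/\sqrt{k!}$. For a complete measurement record, the output is pure, and its Bargmann function is a polynomial of degree at most $n$ times a Gaussian~\cite{su,chabaud}. Indeed, detecting $k$ photons takes $k$ derivatives, and Gaussian operations do not raise the degree.

Let $w$ be Alice's variable and $z$ Bob's. Since Alice holds a qubit, the function is linear in $w$. The Gaussian factor is then a rational function of $w$ and must be independent of it. The output therefore has the form
\begin{equation}
[F_0(z)+wF_1(z)]\,e^{b_2z^2+b_1z},\qquad \deg F_{0,1}\le n.
\end{equation}
In any quadrature, both of Bob's wavefunctions are thus polynomials of degree at most $n$ times \emph{the same} Gaussian. After a shift and a rescaling of $x$, and up to an $x$-dependent phase, they belong to
\begin{equation}
V_n=\{p(x)e^{-x^2/2}:\deg p\le n\}=\mathrm{span}\{h_0,\dots,h_n\},
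\end{equation}
where $h_k$ are the Fock-state wavefunctions. In this variable the threshold takes some value $t$, which the scheme is free to choose.

\section{The most distinguishable components}

Let $\lambda(t)$ be the smallest eigenvalue of the matrix
\begin{equation}
G_{jk}(t)=\int_{-\infty}^t h_jh_k\,dx,\qquad 0\le j,k\le n.
\end{equation}
It is the least weight that a normalized function in $V_n$ can have below $t$. By reflection, the least weight above $t$ is $\lambda(-t)$. We define $\varepsilon_n=\lambda(0)$.

To find the minimizer we use a commuting operator due to Gr\"unbaum~\cite{grunbaum}, which has also been applied to trapped fermions~\cite{eisler}. With $N=n+1$, it is
\begin{equation}
M=\partial_x(x-t)\partial_x+(x-t)(2N-x^2).
\end{equation}
This equals $\frac12\{x-t,\,2N-2a^\dagger a-1\}$, so $M$ is tridiagonal in the Fock basis:
\begin{align}
M_{kk}&=-t(2n-2k+1),\nonumber\\
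M_{k,k+1}&=b_k=(n-k)\sqrt{2(k+1)}.
\label{jacobi}
\end{align}
Since $b_n=0$, it preserves $V_n$. It is symmetric on the half-line $x<t$, because the boundary terms contain the factor $x-t$. Hence it commutes with $G(t)$.

On $V_n$ the spectrum of $M$ is simple. By the Perron--Frobenius theorem, its largest eigenvalue $\chi$ has a normalized eigenvector with components $v_k>0$. We write $\psi_t=\sum_kv_kh_k$.

This function has a second expansion. On $e_j=(x-t)^je^{-x^2/2}$ one finds
\begin{equation}
Me_j=j^2e_{j-1}-t(2j+1)e_j+2(n-j)e_{j+1}.
\end{equation}
In the rescaled basis $d_je_j$, with $d_j=[2^j\binom nj/j!]^{1/2}$, this is again the matrix (\ref{jacobi}), with $k=n-j$. The eigenvector thus has the same components in reverse order. Matching the coefficient of $x^n$, which is $\pi^{-1/4}d_n$ in $h_n$, gives
\begin{equation}
\psi_t(x)=h_0(x)\,\frac{v_n}{v_0}\sum_{j=0}^nd_jv_{n-j}(x-t)^j .
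\label{dual}
\end{equation}
In particular, $\psi_t>0$ for $x\ge t$.

We now show that $\psi_t$ is the minimizer. Suppose that the polynomial of a minimizer had a zero $\xi$ with $\mathrm{Re}\,\xi>t$. Replacing $\xi$ by $2t-\bar\xi$ would decrease the modulus for $x<t$ and increase it for $x>t$, which is impossible. All zeros therefore satisfy $\mathrm{Re}\,\xi\le t$.

The real eigenfunctions of $M$ diagonalize $G(t)$. So one of them is a minimizer, and they are mutually orthogonal on $x>t$. The minimizer and $\psi_t$ both have constant sign there, so they cannot be orthogonal and must coincide.

For $t=0$ we define
\begin{equation}
\ket{\Psi_\pm}=\sum_{k=0}^n(\pm1)^kv_k\ket k .
\label{opt}
\end{equation}
At $t=0$ the parity anticommutes with $M$. These two states then have the eigenvalues $\pm\chi\neq0$ and are exactly orthogonal. They give a maximally entangled state with $E=\varepsilon_n$.

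\section{Limit on the success rate}

It remains to exclude that an asymmetric threshold does better. The Hellmann--Feynman theorem and Eq.~(\ref{dual}) give
\begin{equation}
\lambda'(t)=\psi_t(t)^2=\frac{e^{-t^2}}{\sqrt\pi}\,\frac{v_n(t)^4}{v_0(t)^2}.
\label{deriv}
\end{equation}
We claim that $v_n^2/v_0$ is nondecreasing in $t$. Let $v$ and $\tilde v$ belong to $t<\tilde t$, and put $W_k=b_k(\tilde v_{k+1}v_k-v_{k+1}\tilde v_k)$, with $W_{-1}=W_n=0$. The two eigenvalue equations yield
\begin{equation}
W_k-W_{k-1}=v_k\tilde v_k\,[\,\mathrm{const}-2(\tilde t-t)k\,].
\end{equation}
These increments sum to zero and change sign once, from positive to negative. Hence $W_k\ge0$, and $\tilde v_k/v_k$ is nondecreasing in $k$. As both vectors are normalized, $\tilde v_n\ge v_n$ and $\tilde v_0\le v_0$, which proves the claim.

It follows from Eq.~(\ref{deriv}) that $\lambda'(t)\ge\lambda'(-t)$ for $t\ge0$. Integrating, we obtain
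\begin{equation}
\lambda(t)+\lambda(-t)\ge2\varepsilon_n .
\label{sym}
\end{equation}

Consider a pure output of an $n$-photon scheme, and let $\mu_\pm$ be Alice's outcome probabilities. Then
\begin{equation}
E\ge\mu_+\lambda(t)+\mu_-\lambda(-t)\ge2\varepsilon_n\min(\mu_+,\mu_-).
\end{equation}
We measure entanglement by the negativity $\mathcal N=\|\rho^{T_A}\|_1-1$, which equals one for the state (\ref{state}). For pure states $\mathcal N=2\sqrt{\det\rho_A}\le2\sqrt{\mu_+\mu_-}$, and therefore
\begin{equation}
E\ge\varepsilon_n\left(1-\sqrt{1-\mathcal N^2}\right).
\label{limit}
\end{equation}
The error is linear in the state, $\mathcal N$ is convex, and the right-hand side is convex and increasing in $\mathcal N$. So Eq.~(\ref{limit}) also holds for mixed outputs. For $\mathcal N=1$ it gives $P\le1-\varepsilon_n$.

The bound holds for every quadrature, threshold and basis $\ket{m_\pm}$. It also covers additive detector noise, which merely randomizes the threshold. If Alice's mode is not confined to a qubit, we project it onto $\ket0$ and $\ket1$. This takes at most one further derivative, so the projected state obeys Eq.~(\ref{limit}) with $\varepsilon_{n+1}$.

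\section{Generation by single-photon detections}

We now attain the bound. Let
\begin{equation}
F(z)=\frac{\sqrt{n!}}{v_n}\sum_{k=0}^n\frac{v_kz^k}{\sqrt{k!}}=K_1(z)+\kappa K_2(z)
\end{equation}
be the monic Bargmann polynomial of $\ket{\Psi_+}$. It is split into its two parity parts, with $K_1$ and $K_2$ monic of degrees $n$ and $n-1$. The last row of (\ref{jacobi}) gives $\kappa=\chi/\sqrt2$.

Choose $\ket{m_\pm}=(\ket0\pm\ket1)/\sqrt2$ and include an overall sign $(-1)^n$ in $\ket{\Psi_-}$. The target (\ref{state}) then has the Bargmann function
\begin{equation}
K_1(z)+\kappa wK_2(z).
\label{target}
\end{equation}

The zeros of $F$ all lie in $\mathrm{Re}\,z<0$. To see this, let $\xi_i$ be the zeros of $\psi_0/h_0$, so that
\begin{equation}
F\propto\prod_{i=1}^n(z+\partial_z-\sqrt2\,\xi_i)\cdot1 .
\end{equation}
We know that $\mathrm{Re}\,\xi_i\le0$, and $\sum_i\xi_i<0$ by Eq.~(\ref{dual}). We may thus begin with a factor that has $\mathrm{Re}\,\xi_i<0$. If a nonconstant polynomial $f$ has all its zeros in $\mathrm{Re}\,z<0$, then $\mathrm{Re}(z+f'/f-\sqrt2\xi_i)>0$ for $\mathrm{Re}\,z\ge0$. Each further factor therefore preserves the property.

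For a real polynomial with this property, the Routh--Hurwitz theorem~\cite{gantmacher} states that division of the parity parts proceeds as
\begin{equation}
K_j=zK_{j+1}+\beta_jK_{j+2},\qquad\beta_j>0,
\label{routh}
\end{equation}
for $j=1,\dots,n-1$. Here the $K_j$ are monic, $K_n=z$ and $K_{n+1}=1$.

The numbers $\beta_j$ specify the circuit. We take $n$ heralding modes with variables $y_j$ and prepare the Gaussian state
\begin{equation}
\exp\Big[z\sum_{j=1}^ns_jy_j+\kappa s_1wy_1+\sum_{j=1}^{n-1}\beta_js_js_{j+1}y_jy_{j+1}\Big].
\label{gauss}
\end{equation}
The $s_j>0$ are damping parameters in the sense of Refs.~\cite{hanamura,fiurasek}. They affect only the rate.

Detecting one photon in each heralding mode extracts the coefficient of $y_1\cdots y_n$. Each $y_j$ is either paired with a neighbour, giving a factor $\beta$, or left single, giving a factor $z$ (or $z+\kappa w$ for $j=1$). Without the $w$ term, the sum over these pairings for the modes $j,\dots,n$ obeys the recursion (\ref{routh}), and so it equals $K_j$. The heralded state is therefore
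\begin{equation}
s_1\cdots s_n\,[K_1(z)+\kappa wK_2(z)],
\end{equation}
which is exactly the target (\ref{target}). No limit of weak tapping is involved. For example, $n=3$ requires
\begin{equation}
\kappa^2=10+\sqrt{73},\quad\beta_1=\frac{11+\sqrt{73}}3,\quad\beta_2=\frac{\sqrt{73}-1}6.
\end{equation}

To check that the state (\ref{gauss}) is physical, set $\beta_0=\kappa^2$, $\beta_n=0$ and
\begin{equation}
s_j^{-2}=16(n+\beta_{j-1}+\beta_j).
\end{equation}
Let $B$ be the symmetric matrix of couplings in the exponent. Its three terms have norms at most $1/4$, $1/4$ and $1/8$, so $\|B\|\le5/8$. The state can thus be made from $n+2$ squeezed vacua of at most $6.4$~dB and an interferometer~\cite{braunstein}.

A squeezer $S(r)=\exp[\frac r2(a^{\dagger2}-a^2)]$ on Bob's mode multiplies $D$ by $e^r$, and it changes neither $P$ nor the entanglement. It can be absorbed into the Gaussian source, at the price of stronger initial squeezing. Hence $P=1-\varepsilon_n$ is attained for every $D>0$, which proves the first part of Eq.~(\ref{main}).

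The heralding probability is
\begin{equation}
p_H=\sqrt{\det(1-B^2)}\;\frac{n!}{v_n^2}\prod_js_j^2
\ge e^{-O(n)}\prod_{j=0}^{n-1}\Big(1+\frac{\beta_j}n\Big)^{-2}.
\end{equation}
The products of $1+\beta_j/n$ over odd $j$ and over even $j\ge2$ are each at most $K_1(\sqrt n)/n^{n/2}$, since their terms occur among the pairings above. The coefficients of $F=\sum_kf_kz^k$ are positive and obey
\begin{equation}
(n-k+1)f_{k-1}+(n-k)(k+1)f_{k+1}=\kappa f_k ,
\end{equation}
so $f_{n-j}\le\kappa^j/j!$ and $K_1(\sqrt n)/n^{n/2}\le e^{\kappa/\sqrt n}$. Since $\chi\le2\max_kb_k=O(n^{3/2})$, we conclude that $p_H\ge e^{-O(n)}$.

\section{Remote preparation}

Alice's mode couples only to $y_1$. This allows the joint detection of Refs.~\cite{AN,morin} to be used. Alice prepares the two-mode squeezed state $\exp(\kappa s_1wy')$, and Bob prepares the state (\ref{gauss}) without its $w$ term. The modes $y'$ and $y_1$ are sent to a balanced beamsplitter, while Bob detects the other $n-1$ photons locally. One photon in the symmetric port and none in the other applies $(\partial_{y'}+\partial_{y_1})/\sqrt2$ at $y'=y_1=0$. This again gives the state (\ref{target}).

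Let both channels have transmission $\eta$, and let $s_1$ be small with the other parameters fixed. The component with $k$ travelling photons has weight $O(s_1^{2k})$ and causes a detection with probability at most $k\eta$. The term $k=1$ heralds the exact target with probability $\eta\,\Theta(s_1^2)$. All other terms together contribute $\eta\,O(s_1^4)$. The infidelity is therefore $O(s_1^2)$, uniformly in the channel loss.

\section{Macroscopicity for large photon numbers}

We next prove the scaling in Eq.~(\ref{main}). Throughout this section $n$ is large, $\psi=\psi_0$ and $x_0=\sqrt{2N/3}$. The equation $M\psi=\chi\psi$ reads
\begin{equation}
(x\psi')'=(U-\delta)\psi,\qquad U=(x-x_0)^2(x+2x_0),
\label{ode}
\end{equation}
with $\delta=2x_0^3-\chi$. Multiplying by $\psi$ and integrating gives
\begin{equation}
\int_0^\infty(x\psi'^2+U\psi^2)\,dx=\delta(1-\varepsilon_n).
\label{energy}
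\end{equation}
Because $\psi>0$ for $x\ge0$, the function $\gamma=e^{-\sqrt3(x-x_0)^2/2}$ satisfies
\begin{equation}
\int_0^\infty[x\gamma'^2+(U-\delta)\gamma^2]\,dx=\int_0^\infty x\psi^2[(\gamma/\psi)']^2dx\ge0.
\end{equation}
Evaluating the Gaussian integrals, and using Eq.~(\ref{energy}), we get $0<\delta\le\sqrt3x_0+o(1)$. Since $U\ge2x_0(x-x_0)^2$ for $x\ge0$, it follows that
\begin{equation}
\int_0^\infty(x-x_0)^2\psi^2dx\le1-\varepsilon_n .
\label{conc}
\end{equation}
As $\varepsilon_n\le1/2$, a weight of at least $3/8$ lies in $|x-x_0|\le2$.

For $x\ge0$ we substitute $x=x_0(\cosh u-1)$ and define
\begin{equation}
g(u)=u+\tfrac23\sinh u-\tfrac16\sinh2u .
\end{equation}
Its derivative is $\frac23(2-\cosh u)(1+\cosh u)$. The maximum is therefore at $u_0=\ln(2+\sqrt3)$, which corresponds to $x=x_0$, and its value is $g(u_0)=u_0$.

\emph{Lower bound.} We use an inequality of Bernstein--Walsh type~\cite{saff} on $[-2x_0,0]$, the interval familiar from Gaussian random matrices with a hard wall~\cite{dean}. Write $\psi=p(x)e^{-x^2/2}$ and $x(\zeta)=x_0[(\zeta+\zeta^{-1})/2-1]$. The function
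\begin{equation}
H(\zeta)=\sqrt{1-\zeta^{-2}}\;\frac{p(x(\zeta))}{\zeta^n}\,e^{-\frac N6(\zeta^{-2}-4\zeta^{-1}+3)}
\end{equation}
is analytic for $|\zeta|>1$, including infinity. On $\zeta=e^{i\theta}$ it has $|H|^2=2|\sin\theta|\,\psi^2$, so its mean square on the circle is at most $2\varepsilon_n/(\pi x_0)$. The Cauchy--Schwarz inequality for its series in $1/\zeta$ bounds $|H(e^u)|^2$ by this number divided by $1-e^{-2u}$. In terms of $\psi$ this is
\begin{equation}
\psi(x)^2\le\frac{\varepsilon_n\,e^{2Ng(u)}}{2\pi x_0\sinh^2u}.
\end{equation}
On $|x-x_0|\le2$ we have $\sinh u\to\sqrt3$. Integration over this interval gives $\varepsilon_n\ge c\,x_0e^{-2Nu_0}$ for some constant $c>0$.

\emph{Upper bound.} On $[0,x_0-1]$ we have $q=U-\delta\ge3x_0-1-\delta>0$, so $\psi$ increases there by Eq.~(\ref{ode}). The function $J=x\psi\psi'$ obeys
\begin{equation}
J'=x\psi'^2+q\psi^2\ge2\sqrt{q/x}\;J .
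\end{equation}
Near the origin $q\simeq2x_0^3$. Hence $J(x_0^{-3})\ge\psi(0)^2$, and $\sqrt{q/x}$ has a bounded integral over $[0,x_0^{-3}]$. At the other end, $J(x_0-1)\le\delta$ by Eq.~(\ref{energy}). Therefore
\begin{equation}
\psi(0)^2\le\delta\,e^{-2\sigma+O(1)},\qquad\sigma=\int_0^{x_0-1}\sqrt{q/x}\,dx .
\end{equation}
We insert $\sqrt{U-\delta}\ge\sqrt U-\delta/(2\sqrt U)-\delta^2/(2U^{3/2})$ and define $u_1$ by $\cosh u_1=2-1/x_0$. This yields
\begin{align}
\sigma\ge{}&Ng(u_1)-\frac\delta{2x_0}\int_0^{u_1}\frac{du}{2-\cosh u}\nonumber\\
&-\frac{\delta^2}{4x_0^4}\int_0^{u_1}\frac{du}{(2-\cosh u)^3}.
\end{align}
Here $Ng(u_1)=Nu_0-O(1)$. The two integrals are $(\ln x_0)/\sqrt3+O(1)$ and $O(x_0^2)$. Thus $\sigma\ge Nu_0-\frac12\ln x_0-O(1)$, and
\begin{equation}
\psi(0)^2=O(x_0^2e^{-2Nu_0}).
\end{equation}

Finally, $x\psi+\psi'=\sqrt2\,a\psi$ lies in $V_n$. Its scalar product with the equation $G(0)\psi=\varepsilon_n\psi$ gives
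\begin{equation}
\tfrac12\psi(0)^2=\varepsilon_n\langle x\rangle+\int_{-\infty}^0|x|\psi^2dx .
\end{equation}
Both terms are positive, because $v_k>0$. The last integral therefore tends to zero, and Eq.~(\ref{conc}) gives $\langle x\rangle=(1-\varepsilon_n)x_0+O(1)$. Hence $\varepsilon_n\le\psi(0)^2/(2\langle x\rangle)=O(x_0e^{-2Nu_0})$, which completes the proof of Eq.~(\ref{main}).

We also obtain the distance $D=e^r[2\sqrt{n/3}+O(1)]$. For comparison, ideal coherent states $\ket{\pm\alpha}$ have the error $\frac12\mathrm{erfc}(\sqrt2\alpha)$. They match the optimal state at $\alpha^2\simeq n\ln(2+\sqrt3)\approx1.32\,n$.

\section{Comparison with multi-photon subtraction}

With $m$ local subtractions, the balanced components of Ref.~\cite{AN} are
\begin{equation}
\Psi^{\rm sub}_\pm=\frac{(\nu\pm a)\phi}{\sqrt2\,\nu},\qquad\phi\propto a^mS(r)\ket0 ,
\end{equation}
where $\phi$ is normalized and $\nu^2$ is its mean photon number. We credit that scheme with $n=m+1$, leaving its single-photon source uncounted.

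For strong squeezing, the rescaled wavefunctions tend to $x^m(\sqrt{m+1/2}\pm x)e^{-x^2/2}$, up to normalization. Their error is
\begin{equation}
E_{\rm sub}=\frac12-\frac{\Gamma(n)}{2\Gamma(n-\frac12)\sqrt{n-\frac12}}\simeq\frac1{16n}.
\label{sub}
\end{equation}
Table~\ref{tab} compares this with the optimum. The closed forms there follow because $1-2\varepsilon_n$ is the largest singular value of the matrix $2\int_0^\infty h_jh_k\,dx=h_j(0)h_k'(0)/(k-j)$, with $j$ even, $k$ odd and $j,k\le n$.

\begin{table}[t]
\caption{The optimal error and the error (\ref{sub}) of photon subtraction at strong squeezing.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$&$\pi(1-2\varepsilon_n)^2$&$\varepsilon_n$&$E_{\rm sub}$\\ \hline
1&$2$&$1.0\times10^{-1}$&$1.0\times10^{-1}$\\
2&$3$&$1.1\times10^{-2}$&$3.9\times10^{-2}$\\
3&$(29+\sqrt{73})/12$&$1.0\times10^{-3}$&$2.4\times10^{-2}$\\
4&$(145+\sqrt{33})/48$&$8.6\times10^{-5}$&$1.7\times10^{-2}$
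\end{tabular}
\end{ruledtabular}
\end{table}

Moderate squeezing improves on Eq.~(\ref{sub}). Let $\tau=\tanh r$. For $n=2$, subtraction reaches the optimum at $\tau=1/2$. For $n=3$, the same matrix gives
\begin{equation}
\pi(1-2E)^2=\frac{2(1+2\tau/3+\tau^2)^2}{(1+2\tau^2)(1+2\tau^2/3)}<2.92 ,
\end{equation}
so the error exceeds $1.7\%$ at every squeezing.

For general $m$, no fixed squeezing gives an exponential decrease. Applying $a^{m+1}$ to $(a-\tau a^\dagger)S(r)\ket0=0$ gives $a^2\phi=\tau(a^\dagger a+m+1)\phi$. For $\Psi=\Psi^{\rm sub}_+$ this implies
\begin{equation}
[a-\tau a^\dagger-(1+\tau)\nu]\Psi=-\tau(x-x_*)\phi ,
\label{ident}
\end{equation}
with a real constant $x_*$. Let $\|\cdot\|_-$ be the norm on $x<0$, so that $\|\Psi\|_-^2=E$. Let $C$ stand for quantities bounded by a polynomial in $m$ and $e^r$. These include $\nu$, $\|x^2\Psi\|$, $\|\Psi''\|$ and $\|\phi'\|$, since both states are squeezed superpositions of at most $m+1$ photons.

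We have $\|x\Psi\|_-^2\le\|\Psi\|_-\|x^2\Psi\|$, and the Hardy--Littlewood inequality~\cite{hlp} states that $\|\Psi'\|_-^2\le2\|\Psi\|_-\|\Psi''\|_-$. On $x<0$, the left side of Eq.~(\ref{ident}) thus has norm at most $CE^{1/4}$. The density $\phi^2$ is even and bounded by $\|\phi'\|$, so the right side has norm at least $\tau/C$. Hence $E\ge(\tau/C)^4$, which is only polynomially small in $n$.

\section{Teleportation}

The optimal state can serve as the resource in the qubit-to-qumode teleporter of Ref.~\cite{AN}. A successful Bell measurement on an input qubit and Alice's mode performs
\begin{equation}
c_+\ket{m_+}+c_-\ket{m_-}\to S(r)\big(c_+\ket{\Psi_+}+c_-\ket{\Psi_-}\big),
\end{equation}
up to a known sign and exchange of labels. This map is an exact isometry, because the components are orthogonal. The basis $\ket{m_\pm}$ can then be read from the sign of a homodyne signal with error $\varepsilon_n$. Detector noise of any fixed variance adds an error that vanishes as $r$ grows.

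\section{Conclusion}

We have found the most distinguishable maximally entangled micro-macro state that Gaussian optics and $n$ detected photons can herald, together with a circuit that produces it exactly. Its homodyne error is of order $\sqrt n\,(2+\sqrt3)^{-2n}$, and no scheme with the same resources does better.

The optimality concerns threshold readout at a given number of detected photons. For the heralding probability we have shown only that it is at least a fixed power of $\varepsilon_n$. It has not been optimized, and the methods of Ref.~\cite{fiurasek} could be applied to it. Finding the best state in the presence of loss in Bob's output mode also remains open.

\begin{thebibliography}{99}
\bibitem{sch} E. Schr\"odinger, Naturwissenschaften \textbf{23}, 807 (1935).
\bibitem{AN} U. L. Andersen and J. S. Neergaard-Nielsen, arXiv:1210.3473.
\bibitem{ghobadi} R. Ghobadi, A. Lvovsky, and C. Simon, Phys. Rev. Lett. \textbf{110}, 170406 (2013).
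\bibitem{lvovsky} A. I. Lvovsky \emph{et al.}, arXiv:1212.3713.
\bibitem{bruno} N. Bruno \emph{et al.}, arXiv:1212.3710.
\bibitem{morin} O. Morin \emph{et al.}, Nat. Photon. \textbf{8}, 570 (2014).
\bibitem{jeong} H. Jeong \emph{et al.}, Nat. Photon. \textbf{8}, 564 (2014).
\bibitem{huang} K. Huang \emph{et al.}, arXiv:1907.05033.
\bibitem{pod} S. A. Podoshvedov and N. B. An, arXiv:2101.02117; M. S. Podoshvedov and S. A. Podoshvedov, arXiv:2502.13463.
\bibitem{hegels} H. Hegels, M. Eichenberger, G. Rempe, and S. D\"urr, arXiv:2609.27983.
\bibitem{su} D. Su, C. R. Myers, and K. K. Sabapathy, arXiv:1902.02323.
\bibitem{chabaud} U. Chabaud and S. Mehraban, arXiv:2111.00117.
\bibitem{nauth} J. K. Nauth \emph{et al.}, arXiv:2607.02427.
\bibitem{hanamura} F. Hanamura \emph{et al.}, arXiv:2509.06255.
\bibitem{fiurasek} J. Fiur\'a\v{s}ek, arXiv:2604.25910.
\bibitem{grunbaum} F. A. Gr\"unbaum, J. Math. Anal. Appl. \textbf{95}, 491 (1983).
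\bibitem{eisler} R. Bonsignori and V. Eisler, arXiv:2403.14766.
\bibitem{gantmacher} F. R. Gantmacher, \emph{The Theory of Matrices}, Vol. 2 (Chelsea, 1959), Chap. XV.
\bibitem{braunstein} S. L. Braunstein, Phys. Rev. A \textbf{71}, 055801 (2005).
\bibitem{saff} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields} (Springer, 1997).
\bibitem{dean} D. S. Dean and S. N. Majumdar, Phys. Rev. Lett. \textbf{97}, 160201 (2006).
\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya, \emph{Inequalities} (Cambridge, 1952), Sec. 7.8.
\end{thebibliography}

\end{document}
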